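\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\area}{area}

\title{The Weighted Flip Diameter of Rectangulations\\ and Convex Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackerman et al.\ showed that $\Theta(n\log n)$ flip and rotate operations are needed, in the worst case, to connect two rectangulations of $n$ points. We strengthen both halves of this result. Any two rectangulations, and any two convex subdivisions in general position, are connected by operations that \emph{sweep} only $O(n\log n)$ vertices in total. This proves their conjecture on the weighted diameter. Conversely, $\Omega(n\log n)$ operations are needed even when arbitrary convex subdivisions may be used along the way, which settles their question about the diameter for convex subdivisions. The lower bound holds for the bit-reversal set, for random sets, and for every set of spread $O(\sqrt n)$. For rectangulations, we also raise the leading constant in the lower bound from $1/8$ to $0.72$.
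\end{abstract}

\section{Introduction}

Subdivisions formed by noncrossing segments through prescribed points arise in floorplanning and stock cutting, and local operations are a basic tool for exploring them~\cite{AAB,ABP}. Let $P$ be a set of $n$ points in the plane. A {\it convex subdivision} of $P$ consists of $n$ noncrossing segments (rays and lines included) that cut the plane into convex faces. Each point of $P$ lies in the relative interior of its own segment, no segment contains two points of $P$, and no three segments meet. A segment $t$ {\it hits} a segment $s$ if an endpoint of $t$ lies on $s$.

Call $P$ {\it noncorectilinear} if its points have distinct $x$-coordinates and distinct $y$-coordinates. A convex subdivision of such a set by axis-parallel segments is a {\it rectangulation}; clipping it to a bounding rectangle loses no information. We write $r_h$ and $r_v$ for the rectangulations by $n$ horizontal lines and by $n$ vertical lines. The following operations were introduced for rectangulations in~\cite{ABP} and for convex subdivisions in~\cite{AAB}.

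\begin{definition}[Flip]
Suppose that no segment hits the segment $s$ through $p\in P$. A {\it flip} at $p$ removes $s$ and inserts a maximal noncrossing segment through $p$ in another direction.
\end{definition}

\begin{definition}[Rotate]
Suppose that $t$ hits $s$ at $c$. The {\it tail} is the component of $s\setminus\{c\}$ that avoids $P$. If no segment ends on the tail, a {\it rotation} at $c$ removes the tail and prolongs $t$ beyond $c$ to the next segment, or to infinity.
\end{definition}

These operations are the edges of a graph $\Gh(P)$ on the convex subdivisions of $P$. The rectangulations induce a subgraph $G(P)$. Each operation can be carried out continuously. A flip turns $s$ about $p$, and a rotation turns the tail about $c$ until it is aligned with $t$. The moving ends slide along face boundaries, and a single operation may pass $\Omega(n)$ vertices.

\begin{definition}[Weight]
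A {\it mark} is a segment endpoint or a point of $P$. The {\it weight} of an operation is the number of marks in the closed region that it sweeps.
\end{definition}

This weight is at least $1$, and it is at least the number of swept vertices, which is the weight used in~\cite{AAB}. The sense in which a flip turns may be any function of the old and the new line.

A convex subdivision is in {\it general position} if each line supporting a segment contains just one point of $P$, and no three of these lines are concurrent. Every rectangulation qualifies. Some such assumption is implicit in the upper bounds of~\cite{AAB}, since otherwise a prolonged segment may run into a mark, and the result is not a convex subdivision. We need it only for the upper bound.

\subsection*{Results}

Ackerman, Allen, Barequet, L\"offler, Mermelstein, Souvaine, and T\'oth~\cite{AAB} proved that $G(P)$ and $\Gh(P)$ have diameter $O(n\log n)$, and that the diameter of $G(P)$ can be as large as $\frac18 n\log_2 n$. They conjectured that the \emph{weighted} diameter of $\Gh(P)$ is also $O(n\log n)$. They asked whether their bound for $\Gh(P)$ is tight, in particular for the bit-reversal set, and they asked for the average diameter of $G(P)$ over all permutations.

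We prove the conjecture in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we show that $r_h$ and $r_v$ are at distance $\Omega(n\log n)$ in $\Gh(P)$ for the bit-reversal set. Thus the worst-case diameter is $\Theta(n\log n)$ for both graphs, with or without weights.

In Section~\ref{sec:random} we extend the lower bound to random sets and to all dense sets. In particular, $G(P)$ has diameter $\Theta(n\log n)$ for all but an exponentially small fraction of the permutations. In Section~\ref{sec:constant} we show that, for large $n$, the maximum unweighted diameter of $G(P)$ lies between $0.72\,n\log_2 n$ and $2.78\,n\log_2 n$.

\subsection*{Related work}

The closest work is~\cite{AAB}. From it we take the plan of making a constant fraction of the segments vertical in each round, and the idea of measuring progress in boxes of all aspect ratios. The rounds in~\cite{AAB} do not control how often a large face is swept, and the measure of progress there applies only to axis-parallel segments. We are not aware of later progress on either question about convex subdivisions.

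Kozma and Saranurak~\cite{KS} showed that a variant of the flip problem for rectangulations is equivalent to serving a sequence of searches in a binary search tree, and they used this to transfer upper bounds to $G(P)$. Search trees have linear cost on pattern-avoiding permutations~\cite{BKO,DMWY}. Wilber~\cite{Wil} proved that their cost is $\Omega(n\log n)$ on the bit-reversal sequence and on random sequences. Our lower bound in Section~\ref{sec:constant} adapts the independent rectangle argument of Demaine et al.~\cite{DHIKP}. All of these results concern axis-parallel structures.

\section{An Upper Bound on the Weighted Flip Diameter}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
Any two convex subdivisions in general position of a set of $n$ points are connected by a sequence of operations of total weight $O(n\log n)$. If both are rectangulations, the sequence can be chosen within $G(P)$.
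\end{theorem}

Let $r$ be in general position. Choose the vertical direction so that the supporting lines of $r$, together with the vertical lines through $P$, contain one point of $P$ each and have no triple point. This excludes finitely many directions, and for a rectangulation the given vertical direction works. We use no other lines, so general position is preserved. The theorem will follow from the next lemma.

\begin{lemma}\label{lem:round}
If $r$ has $h\ge1$ nonvertical segments, then operations of total weight $O(n)$ make at least $2^{-17}h$ of them vertical, and change the direction of no other segment.
\end{lemma}

We first choose the segments and then schedule the operations. The difficulty lies in faces with many nonvertical sides, which may be cut many times. We arrange that the cuts through such a face fall into a bounded number of nested families.

\subsection*{Choosing the segments}

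Faces are closed sets. A segment $s$ {\it borders} a face $f$ if $s\cap f$ has positive length, and then $s\cap f$ is a {\it side} of $f$. For two faces $f\ne g$, {\it separating coordinates} are affine coordinates $(\xi,\eta)$ with $g\subseteq\{\xi\le0\}$ and $f\subseteq\{\xi\ge0\}$.

\begin{lemma}\label{lem:lines}
In separating coordinates, consider two distinct lines that contain sides of $g$ and are not parallel to the $\eta$-axis. If $g$ is below both or above both, then they cross at a point with $\xi<0$. Moreover, at most five segments border both $f$ and $g$.
\end{lemma}

\begin{proof}
Pick a relative interior point of each of the two sides. Both points have $\xi<0$. At these two values of $\xi$ the lines appear in opposite weak orders, so they cross in between.

By symmetry, two such lines for $f$ cross at a point with $\xi>0$. Hence each of the four choices of above or below for $f$ and $g$ is realized by at most one line containing sides of both faces. The only other candidate is the line $\xi=0$.
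\end{proof}

A face is {\it large} if it borders more than $600$ nonvertical segments, and {\it small} otherwise. A nonvertical segment is {\it free} if it borders no large face, {\it owned by $f$} if $f$ is the only large face it borders, and {\it shared} otherwise.

Suppose that $s$ is owned by $f$. An endpoint $c$ of a segment $t$ is {\it critical} for $s$ if it lies in the relative interior of $s\cap f$. In this case $t$ arrives from outside $f$, and its prolongation enters the interior of $f$. In particular, $t$ does not border $f$.

The {\it contact graph} has a vertex for each face and each segment. It joins each segment to the faces it borders and to the segments it hits. It is planar, as one sees by thickening the segments slightly. Call two large faces {\it neighbors} if a segment owned by one hits a segment owned by the other. The neighbor graph is a minor of the contact graph, so we can orient it with all outdegrees at most five. Fix such an orientation.

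A segment $s$ is {\it good} if it is free, or if it is owned by some $f$ and every nonvertical segment with an endpoint critical for $s$ is owned by an out-neighbor of $f$.

\begin{lemma}\label{lem:select}
There is a set $I$ of at least $2^{-17}h$ good segments such that each is hit by at most $56$ nonvertical segments, and no two border a common small face. The segments in $I$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $b$ be the number of large faces. A bipartite planar graph has at most twice as many edges as vertices. Thus $601b\le2(b+h)$, or $b\le 2h/599$.

For each shared segment, join two of the large faces that it borders. The resulting multigraph is planar, and its multiplicities are at most five by Lemma~\ref{lem:lines}. So at most $15b$ segments are shared.

Call an owned segment {\it mixed} if it touches segments owned by two different faces, neither of which is its own owner. We claim that at most $6b$ segments are mixed. In a plane drawing of the contact graph, keep the large faces and the owned segments. Keep only the edges from segments to their owners and the edges between segments with different owners, and contract the former. We obtain a loopless plane multigraph on $b$ vertices, in which the edges coming from one segment are consecutive around its owner.

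Each mixed segment therefore gives its own pair of consecutive edges that lead to different vertices. Such a pair lies on a facial walk of length at least three. In a component with $b'\ge2$ vertices, the lengths $\ell$ of the facial walks satisfy $\ell\ge2$ and $\sum(\ell-2)=2b'-4$, by Euler's formula. Since $\ell\le3(\ell-2)$ for $\ell\ge3$, the claim follows.

Let $Y$ be the set of segments that are good, shared, or mixed. Consider a nonvertical segment $s\notin Y$. It has an owner $f$, and it is hit at a critical endpoint by a nonvertical segment $t$ that is not owned by an out-neighbor of $f$. Suppose that $t\notin Y$ as well. Then $t$ has an owner $g\neq f$, and the edge between $f$ and $g$ is directed from $g$ to $f$. As $t$ is not good, it is hit at a critical endpoint by a nonvertical segment $u$ that is owned by neither $g$ nor $f$. If $u$ had an owner, then $t$ would be mixed. So $u$ is free or shared, and $u\in Y$.

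Thus every nonvertical segment is reached from $Y$ by at most two hits. A segment hits at most two others, so $h\le7|Y|$. The number of good segments is therefore at least $h/7-21b\ge h/14$. Fewer than $h/28$ segments are hit by more than $56$ nonvertical segments. Discarding these leaves a set $S$ of at least $h/28$ good segments.

Say that two members of $S$ conflict if they border a common small face. By planarity, the faces that border exactly two members account for at most $3|S|$ conflicting pairs. Suppose that $q$ small faces border $d_1,\dots,d_q\ge3$ members. Then $\sum d_i\le2(q+|S|)$ and $q\le\frac13\sum d_i$, so $\sum d_i\le6|S|$. These faces account for at most $300\sum d_i\le1800|S|$ pairs. By Tur\'an's theorem, $S$ has a conflict-free subset $I$ of size at least $|S|/3607\ge2^{-17}h$.

Finally, if one member of $I$ hit another, then two faces would border both. At most one of these faces is large, so the two members would conflict.
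\end{proof}

\subsection*{Scheduling the operations}

From now on, critical endpoints are those of the initial subdivision $r$ that lie on segments in $I$. Owners also refer to $r$. The point of $P$ on a segment divides it into two {\it halves}.

Let $t$ hit $s\in I$ at a critical endpoint $c$, and let $f$ own $s$. Direct the line of $t$ so that it enters $f$ at $c$. Let $H(c)$ be the closed halfplane bounded by this line that contains the tail of $s$ at $c$. The {\it type} of $c$ records whether $H(c)$ is to the left or to the right of the directed line, together with the following information:
\begin{itemize}
\item if $t$ is vertical, whether the line points up or down;
\item otherwise, the owner $g$ of $t$, and whether $g$ is to the left or to the right of the line.
\end{itemize}
Since $s$ is good, $g$ is an out-neighbor of $f$. So each $f$ has at most $2(2+5\cdot2)=24$ types, which we number arbitrarily.

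\begin{lemma}\label{lem:nested}
The critical endpoints with a given face $f$ and a given type have an ordering $c_1,c_2,\dots$ such that $c_j\notin H(c_i)$ whenever $i<j$.
\end{lemma}

\begin{proof}
The corresponding lines are distinct, because a segment outside the convex face $f$ cannot point into it at both ends. If they are vertical, then the halfplanes are strictly nested, and we order them by inclusion.

Otherwise, take separating coordinates for $f$ and $g$. Each directed line runs along a side of $g$ and later enters the interior of $f$, so $\xi$ increases along it. The type thus determines whether $g$ is above or below the line, and likewise for the halfplane. By Lemma~\ref{lem:lines}, the lines are disjoint in the region $\xi\ge0$, which contains $f$. Within this region the halfplanes are strictly nested, and we again order them by inclusion.
\end{proof}

We use two subroutines. The first is from~\cite{AAB}.

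\begin{quote}
\texttt{Shorten\&Flip}$(s)$. On each half of $s$, rotate at all endpoints of other segments, working from the outside in. Then flip $s$ to the vertical direction.

\smallskip
\texttt{Pass}$(\tau)$. For each large face $f$ of $r$, collect the remaining critical endpoints of type $\tau$ whose tails contain no critical endpoint of another type. Go through them in the order of Lemma~\ref{lem:nested}. For each such $c$, rotate at all endpoints on its tail, from the outside in, and then rotate at $c$.
\end{quote}

When the turn of $c$ comes, no critical endpoint remains on its tail. Indeed, any such endpoint was collected too, and it precedes $c$ because it lies in $H(c)$.

\smallskip\noindent
\textbf{Phase 1: Removing the critical endpoints.}
Run $\texttt{Pass}(1),\dots,\texttt{Pass}(24)$, and do so $113$ times. On one half of a segment in $I$, the critical endpoints of vertical segments all have the same type, and there are at most $56$ others. So the critical endpoints on this half form at most $113$ runs of equal type. Each repetition removes at least the outermost run. Hence no critical endpoint survives this phase.

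\smallskip\noindent
\textbf{Phase 2: Flipping.}
When $s\in I$ is flipped at $p$, the vertical line through $p$ divides each of the two faces along $s$ into a left and a right part. The flip sweeps the left part of one face and the right part of the other. Call $s$ {\it leftward} if it is free, or if the left part is swept on the side of $s$ where its owner lies. This depends only on the sense of the flip, so it is known in advance.

We make two more passes. First apply \texttt{Shorten\&Flip} to the leftward segments of $I$, by increasing $x$-coordinate of their points. Then apply it to the other segments of $I$, by decreasing $x$-coordinate.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The two phases flip exactly the segments in $I$. Call such a segment {\it active} until it is flipped. Active segments stay pairwise disjoint, so they are never prolonged.

An operation on an active segment $s$ changes only two faces, which lie on opposite sides of $s$. For a rotation at $c$, let $A$ be the face that is cut, and let $B$ be the other face along the tail. The prolonged segment divides $A$ into the swept part $A'$ and a remainder $A''$. The new faces are $A''$ and $A'\cup B$, and the latter does not border $s$.

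We label faces as private or public. Initially, the small faces that border a member of $I$ are {\it private}, and all other faces are {\it public}. In a rotation, $A''$ inherits the label of $A$. Every other new face is public. The following properties hold throughout.
\begin{enumerate}
\item[(a)] A private face borders exactly one active segment.
\item[(b)] The label seen from a given side of a surviving piece of an active segment never changes. Thus an active segment $s$ sees a public face only if it has an owner $f$, and then only along $s\cap f$ and on the side of $f$.
\end{enumerate}
Initially they follow from Lemma~\ref{lem:select}. An operation on $s$ preserves them, because no other active segment sees the private faces involved, and because afterwards $s$ is either inactive or does not border the merged face.

By (b), at least one of the two faces in every operation is private. A rotation at a critical endpoint cuts a public face. We claim that every other rotation cuts a private face. For endpoints present in $r$, this follows from (b). By (a), a new endpoint can reach an active segment only through a public face. The opposite side of that segment is private, which proves the claim.

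By (a), a segment prolonged through a private face does not end on an active segment, so that end never moves again. Each end of a segment is therefore prolonged at most twice. There are at most $4n$ rotations and $n$ flips.

To bound the weight, call a mark together with one of its at most three angles a {\it corner}. Every corner belongs to one face. An operation creates and destroys $O(1)$ corners, so only $O(n)$ corners ever exist. Its weight is at most $O(1)$ plus the number of surviving corners that it sweeps. It remains to show that each corner is swept $O(1)$ times.

After a corner is first swept, it stays in public faces. Define the {\it contact set} of a public face as the union of its sides that lie on active segments. When an operation replaces a public face $F$, the other face involved is private. By (a), the resulting public faces have contact sets contained in that of $F$. So, as we follow a corner through public faces, the contact set can only shrink. In particular, it lies on segments with a single owner, since this is true initially and a public face formed from two private faces has an empty contact set.

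Suppose that a corner in a public face is swept during a pass of Phase~1. This happens in a rotation at a critical endpoint $c$, on a segment owned by some $f$. Afterwards, the contact set of the corner's face lies in $H(c)$ and on segments owned by $f$. To sweep the corner again in this pass, a later critical endpoint of $f$ of the same type would have to lie in this contact set. Lemma~\ref{lem:nested} rules this out.

In Phase~2, corners in public faces are swept only by flips. In its first pass, such a corner swept by a flip at $p$ ends up in a face to the left of $p$. Every later flip in this pass involves two faces that contain a point strictly to the right of $p$ in their sides along an active segment. So the corner is not swept again in this pass. The second pass is symmetric.

Each corner is thus swept at most once in a private face, and at most once per pass in a public face. There are $113\cdot24+2$ passes, so the total weight is $O(n)$.
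\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose a vertical direction that suits both subdivisions. After $O(\log n)$ applications of Lemma~\ref{lem:round}, each of them consists of $n$ vertical lines. Concatenate the first sequence with the reverse of the second. Reversing an operation sweeps the same region. All flips are to the vertical direction, so rectangulations remain rectangulations.
\end{proof}

\section{A Lower Bound on the Flip Diameter of Convex Subdivisions}
\label{sec:lower}

We use a potential function that records whether each face is wide or tall compared with the boxes it meets. A thin slanted face may have large area, and a single cut may affect many boxes. We show that such a cut changes aspect ratios so little that its total effect is still bounded.

Let $P\subset[0,1)^2$ be noncorectilinear. A {\it box} of {\it shape} $(i,j)$ is one of the $2^{i+j}$ half-open rectangles of width $2^{-i}$ and height $2^{-j}$ that tile $[0,1)^2$. Its {\it cells} are the $128\times128$ boxes of shape $(i+7,j+7)$ inside it. A box $B$ is {\it full} if each of its cells contains a point of $P$. Its {\it core} $B^*$ is the concentric rectangle of half the width and half the height. Fix $m$, and let $\B$ be the set of full boxes of area $2^{-m}$.

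A {\it region} is a compact convex subset of $[0,1]^2$ whose interior is nonempty and disjoint from $P$. For a region or box $F$, let $\alpha(F)$ be its height divided by its width. Put $\psi(t)=\max\{-1,\min\{1,\log_2t\}\}$ and
\[
\Phi(F)=\sum_{B\in\B}\psi\!\left(\frac{\alpha(F)}{\alpha(B)}\right)\frac{\area(F\cap B^*)}{\area(B)} .
\]
The potential $\Phi(r)$ of a convex subdivision $r$ is the sum of $\Phi$ over its faces, clipped to $[0,1]^2$. Sets of area zero are ignored throughout.

\begin{lemma}\label{lem:thin}
Scale the axes so that a full box $B$ is a unit square. If a region $F$ has $\alpha(F)\le2$ in these coordinates, then its vertical chord through any point of $F\cap B^*$ is shorter than $1$.
\end{lemma}

\begin{proof}
Suppose that the chord through $z\in F\cap B^*$ has length at least $1$. Then $F$ contains a point $u=z\pm(0,\frac14)$. The width $W$ of $F$ is at least $\frac12$, and its height is at most $2W$. Some point of $F$ is at horizontal distance at least $W/2$ from $z$, and the segment from $z$ to this point has slope at most $4$ in absolute value. So $F$ contains a point $v=z+(\pm\frac1{16},y)$ with $|y|\le\frac14$.

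The triangle $zuv$ lies in $F$ and in the closure of $B$. It has area $\frac1{128}$ and perimeter at most $\frac98$, so its inradius is at least $\frac1{72}$. This exceeds the diameter $\sqrt2/128$ of a cell. Hence the interior of $F$ contains a cell, and with it a point of $P$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:piece}
For any two regions $F'\subseteq F$,
\[
\sum_{B\in\B}\left|\psi\!\left(\frac{\alpha(F')}{\alpha(B)}\right)-\psi\!\left(\frac{\alpha(F)}{\alpha(B)}\right)\right|\frac{\area(F'\cap B^*)}{\area(B)}\le13 .
\]
\end{lemma}

\begin{proof}
Since $\psi(1/t)=-\psi(t)$, we may exchange the axes and assume that $\alpha(F')>\alpha(F)$. Consider the boxes in $\B$ of one shape, and scale the axes so that they are unit squares. Let $a<a'$ be the values of $\alpha(F)$ and $\alpha(F')$ after scaling. This shape contributes nothing unless $a<2$ and $a'>\frac12$, so assume both.

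Let $X$ be the projection of $F'$ to the $x$-axis, and let $W'$ be its length. Let $b(x)$ be the length of the vertical chord of $F$ at $x$, and put $\beta=\max_X b$. The function $b$ is concave and nonnegative. It therefore lies above the linear interpolations between the value $\beta$ at a maximizer and the value $0$ at the ends of $X$. It follows that $\{x\in X:b(x)<1\}$ has measure at most $W'/\beta$. By Lemma~\ref{lem:thin}, the cores of this shape, which are disjoint, cover an area of at most $W'/\beta$ in $F'$.

The segment joining a leftmost and a rightmost point of $F$ lies in $F$ and has slope at most $a$ in absolute value. Every point of $F'$ is within vertical distance $\beta$ of it. So the height $a'W'$ of $F'$ is at most $aW'+2\beta$, that is,
\[
\frac{W'}{\beta}\le\frac{2}{a'-a}.
\]
The function $\psi$ is $3$-Lipschitz, so this shape contributes at most $6$. If $a'>8$, then $|\psi|\le1$ gives the better bound $4/(a'-2)$.

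As the shape varies, $a'$ runs through a geometric progression with ratio $4$. At most two terms lie in $(\frac12,8]$. The total is at most $12+\sum_{i\ge0}4/(8\cdot4^i-2)<13$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every noncorectilinear $P\subset[0,1)^2$ and every $m$, the distance between $r_h$ and $r_v$ in $\Gh(P)$ is at least $|\B|/208$.
\end{theorem}

\begin{proof}
An operation replaces two clipped faces $F_1,F_2$ by two clipped faces $F_3,F_4$ with the same union. Consider the four pieces $F_i\cap F_j$ with $i\le2<j$. Each face is tiled by two of them. By Lemma~\ref{lem:piece}, the potential of a face differs from the total potential of its pieces by at most $26$. So an operation changes $\Phi$ by at most $104$.

Let $F$ be a clipped face of $r_h$ that meets the core of some $B\in\B$. It is a rectangle that spans $B$ horizontally. Its height is less than half the height of $B$, since otherwise its interior would contain a cell of $B$. Thus $\psi(\alpha(F)/\alpha(B))=-1$. It follows that $\Phi(r_h)=-|\B|/4$, and by symmetry $\Phi(r_v)=|\B|/4$.
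\end{proof}

For $n=2^k$, the {\it bit-reversal set} consists of the points with binary coordinates $(0.b_1\dots b_k,\ 0.b_k\dots b_1)$.

\begin{corollary}
For the bit-reversal set of $n$ points, the distance between $r_h$ and $r_v$ in $\Gh(P)$ is $\Theta(n\log n)$.
\end{corollary}

\begin{proof}
A box of shape $(i,k-i)$ prescribes $b_1,\dots,b_i$ through $x$ and the remaining bits through $y$, so it contains a point. For $k\ge14$, all $(k-13)2^{k-14}$ boxes of area $2^{14-k}$ are therefore full. Apply Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\section{The Flip Diameter for Random and Dense Point Sets}
\label{sec:random}

The {\it spread} of a point set is the ratio of its largest to its smallest distance. Sets of spread $O(\sqrt n)$, such as the square grid, are called {\it dense}. For a permutation $\pi$ of $\{1,\dots,n\}$, let $P_\pi$ consist of the points $\frac1n(i-\frac12,\pi(i)-\frac12)$.

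\begin{theorem}\label{thm:random}
\textup{(i)} If $P=P_\pi$ for a uniformly random $\pi$, or if $P$ consists of $n$ independent uniform points in the unit square, then with probability $1-e^{-\Omega(n)}$ the distance between $r_h$ and $r_v$ in $\Gh(P)$ is $\Theta(n\log n)$.

\textup{(ii)} Fix $a>0$. For every set $P$ of $n$ points with spread at most $a\sqrt n$, there are two orthogonal directions whose subdivisions by parallel lines are at distance $\Theta(n\log n)$ in $\Gh(P)$.
\end{theorem}

Let $k=\lfloor\log_2n\rfloor$. Let $\delta(i,j)$ be the fraction of the boxes of shape $(i,j)$ that meet $P$, and let $\omega(P)$ be the average of $\delta(i,k-i)$ over $i=0,\dots,k$. A standard density increment argument turns occupied boxes into full ones.

\begin{lemma}\label{lem:density}
Fix $\gamma>0$. If $P\subset[0,1)^2$ is noncorectilinear and $\omega(P)\ge\gamma$, then the distance between $r_h$ and $r_v$ in $\Gh(P)$ is $\Omega(n\log n)$.
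\end{lemma}

\begin{proof}
Let $\rho(i,j)$ be the fraction of the boxes of shape $(i,j)$ that are full. A box that is not full has an empty cell, so
\[
0\le\delta(i,j)-\rho(i,j)\le2^{14}\bigl(\delta(i,j)-\delta(i+7,j+7)\bigr).
\]
Put $t=\lceil2^{16}/\gamma\rceil$. For $7t\le i\le k-7t$, telescoping gives
\[
\sum_{\ell=1}^{t}\rho(i-7\ell,\,k-i-7\ell)\ge t\,\delta(i,k-i)-2^{14}.
\]
The sum of the right-hand sides over these $i$ is at least $t(\gamma(k+1)-14t)-2^{14}(k+1)$, which is at least $t\gamma k/2$ once $k\ge56t/\gamma$. Hence the terms with some fixed $\ell\le t$ sum to at least $\gamma k/2$. For $m=k-14\ell$ this gives $|\B|\ge2^{k-14t}\gamma k/2$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The upper bounds follow from Theorem~\ref{thm:upper}. Fix a shape $(i,k-i)$, and let $Z$ count the ordered pairs of points, equal or not, that lie in a common box of this shape. By the Cauchy--Schwarz inequality, at least $n^2/Z$ boxes are occupied. So if $\mathbb{E}Z\le Cn$ for every $i$, then $\mathbb{E}\,\omega(P)\ge1/C$ by Jensen's inequality.

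(i) A point of $P_\pi$ shares its column of boxes with at most $n2^{-i}$ other points. Each of these lies in the same row with probability at most $n2^{i-k}/(n-1)$. Thus $\mathbb{E}Z\le5n$. For independent points, $\mathbb{E}Z\le n+n^22^{-k}\le3n$. A transposition in $\pi$, or a change of one point, changes $\omega$ by at most $4/n$. By Azuma's inequality for the martingale that exposes the points one at a time, $\omega\ge1/10$ with probability $1-e^{-\Omega(n)}$. Apply Lemma~\ref{lem:density}.

(ii) We average over directions, as in Kaufman's proof of the projection theorem~\cite{Kau}. Scale $P$ to diameter $1/3$, move one of its points to the center of the unit square, and turn $P$ about this point by a uniformly random angle. The result is almost surely noncorectilinear, and its minimum distance is at least $1/(3a\sqrt n)$.

Let $w\le\ell$ be the side lengths of the boxes, so that $w\ell\le2/n$. Two points at distance $d$ share a box with probability at most $w/d$, and never if $d>2\ell$. By a packing argument, each point has $O(a^2nd^2)$ other points within distance $d$. Summing over dyadic ranges of $d$ gives
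\[
\mathbb{E}Z\le n+n\cdot O(a^2nw\ell)=O(n).
\]
So $\omega=\Omega(1)$ for some angle, and Lemma~\ref{lem:density} applies.
\end{proof}

The graph $G(P)$ depends only on the permutation determined by $P$, and it is a subgraph of $\Gh(P)$. This answers the question about the average diameter.

\begin{corollary}
The diameter of $G(P_\pi)$ is $\Theta(n\log n)$ for all but an $e^{-\Omega(n)}$ fraction of the permutations $\pi$, and hence also on average.
\end{corollary}

\section{The Leading Constant for Rectangulations}
\label{sec:constant}

Let $D(n)$ be the largest unweighted diameter of $G(P)$ over all noncorectilinear sets of $n$ points. Put $\varphi=(1+\sqrt5)/2$ and $\lambda=\varphi^2$. Note that $1/\log_2\lambda>0.72$ and $4\ln2<2.78$.

\begin{theorem}\label{thm:constant}
$n\log_\lambda n-O(n)\le D(n)\le4n\ln n+O(n)$.
\end{theorem}

For the lower bound we use the lattice $\Lambda=\{(a+b\varphi,\ a-b/\varphi):a,b\in\mathbb{Z}\}$, which has determinant $\sqrt5$. It contains the vectors $v_j=(\lambda^{-j},\lambda^j)$ for all $j\in\mathbb{Z}$. Every nonzero $(x,y)\in\Lambda$ satisfies
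\begin{equation}\label{eq:norm}
|xy|=|a^2+ab-b^2|\ge1 .
\end{equation}
Choose $L$ with $L^2/\sqrt5=n-O(\sqrt n)$ so that $P_0=\Lambda\cap[0,L]^2$ has at most $n$ points. Complete $P_0$ to a noncorectilinear set $P$ of size $n$.

Whenever $p$ and $p+v_j$ are both in $P_0$, define the horizontal {\it test segment}
\[
T(p,j)=[p_x,\ p_x+\lambda^{-j}]\times\{p_y+\lambda^{j-1}+\varepsilon\}.
\]
Here $\varepsilon>0$ is smaller than every positive difference of $y$-coordinates among $P$ and these finitely many points $p+v_{j-1}$. Each $j$ with $|j|\le\log_\lambda L$ gives $n-O(L\lambda^{|j|})$ test segments, for a total of $n\log_\lambda n-O(n)$.

\begin{lemma}\label{lem:test}
Two test segments in the interior of the same face of a rectangulation of $P$ have disjoint projections to the $x$-axis.
\end{lemma}

\begin{proof}
Suppose that $T(p,j)$ and $T(q,i)$ violate the claim, with $i\le j$. Put $w=q+v_i$. Neither $q$ nor $w$ is interior to the face, so the interior of the face lies strictly between the heights $q_y$ and $w_y$.

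If $i=j$, then $|p_x-q_x|\le\lambda^{-i}$ and $|p_y-q_y|<\lambda^i$, so $p=q$ by~\eqref{eq:norm}.

If $i<j$, put $u=p+v_{j-1}$. The projections overlap, so $p_x\le w_x$ and $q_x\le p_x+\lambda^{-j}<u_x$. Hence $-\lambda^{1-j}\le w_x-u_x<\lambda^{-i}$, which gives $|w_x-u_x|\le\lambda^{-i}$. We also have $q_y<u_y+\varepsilon<w_y$, and $q_y\ne u_y$ because $q\neq u$. By the choice of $\varepsilon$, it follows that $0<w_y-u_y<\lambda^i$. The vector $w-u$ contradicts~\eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Call a test segment {\it intact} if it meets no vertical segment. It then lies in the interior of a face. All test segments are intact in $r_h$, and none is intact in $r_v$. By Lemma~\ref{lem:test}, a vertical cut through one face destroys at most one intact test segment. So a rotation destroys at most one, a flip to the vertical direction at most two, and a flip to the horizontal direction none.

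On any path from $r_h$ to $r_v$ in $G(P)$, flips of the first kind outnumber flips of the second kind by exactly $n$. The length of the path is therefore at least the number of test segments minus $n$. This proves the lower bound.

For the upper bound, take any rectangulation of any $P$, and apply \texttt{Shorten\&Flip} to its horizontal segments in a uniformly random order. A horizontal segment does not change before its turn. Fix $p\in P$ and one of the two vertical rays from $p$, and let $s_1,s_2,\dots$ be the horizontal segments that cross this ray, in order. At most one rotation takes place at the crossing with $s_i$. It can occur only if $s_i$ is processed last among $s_1,\dots,s_i$, which has probability $1/i$.

Every rotation is counted in this way. So the expected number of operations used to reach $r_v$ is at most $2n(\ln n+1)+n$, and the diameter is at most twice this number.
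\end{proof}

\paragraph{Remark.}
The distance between $r_h$ and $r_v$ in $G(P)$ is always at most $n\log_2n+O(n)$. One flip and $n-1$ rotations create the vertical line through the median point, and one recurses on both sides. For this pair, the constant in our lower bound is thus within a factor of $1.39$ of the best possible.

\section{Conclusions}

The worst-case flip diameter is $\Theta(n\log n)$ for rectangulations and for convex subdivisions in general position, whether an operation costs one unit or its weight. Random sets and dense sets attain this order for convex subdivisions, and almost all permutations attain it for rectangulations.

We have not determined the leading constant of $D(n)$, nor the diameter for each individual point set. For rectangulations, the correspondence in~\cite{KS} suggests that the diameter is proportional to the optimal search tree cost of the permutation, but we could not prove the matching lower bound. For convex subdivisions, our lower bound depends on the positions of the points and not only on their order. Equally spaced collinear points have spread $n-1$ and linear diameter~\cite{AAB}. Does spread at most $n^{1-\varepsilon}$ already force diameter $\Omega(n\log n)$?

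\end{document}
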